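# The nodal universality conjecture for quantum graphs is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Band and Berkolaiko conjectured that the nodal surplus is asymptotically Gaussian along every sequence of metric graphs whose first Betti number β tends to infinity. We disprove this. For each d ≥ 3 the complete bipartite graphs K_{d,N} have a non-Gaussian limit, for every choice of rationally independent lengths. There are also planar cubic counterexamples, on which the lengths can be chosen to give uncountably many different limits. We also disprove the proposed bound Var σ ≤ β/4. The proofs eliminate subgraphs by Lagrangian reduction, in the limit where all edges but one shrink.

## 1. Introduction

Let Γ be a finite connected metric graph with no vertex of degree two. Multiple edges are allowed. Write E for the number of edges, ℓ_e for their lengths, L for the total length and β for the first Betti number. Consider the Laplacian with Kirchhoff conditions.

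An eigenfunction is *generic* if its eigenvalue is simple and it vanishes at no vertex. If the n-th eigenfunction is generic, its *nodal surplus* is
$$\sigma_n=\#\{\text{zeros}\}-(n-1)\in\{0,\dots,\beta\}.$$
Throughout, the lengths are rationally independent. Then σ_n has a limiting distribution, symmetric about β/2 [1]. Let σ be a random variable with this distribution.

Gnutzmann, Smilansky and Weber [10] predicted Gaussian nodal statistics for large well-connected graphs. Alon, Band and Berkolaiko formulated the following general statement.

**Nodal universality conjecture** [2, Conjecture 3.1]. *For every sequence of graphs with β → ∞ and every choice of lengths, (σ − β/2)/√(Var σ) converges in distribution to N(0,1). Moreover, Var σ is of order β.*

They also proposed that Var σ ≤ β/4 for all graphs [2, §3.4.2].

**Previous results.** The conjecture holds for graphs with disjoint cycles, where σ is binomial [1], and for stowers and mandarins [2]. It is supported by numerical evidence [2] and is stated as a conjecture in the 2026 survey [6, §4.3.1]. Alon, Mikulincer and Urschel [4] refuted an analogue for finite matrices, by showing that nodal counts across the spectrum of a GOE matrix follow the semicircle law. That result does not cover metric graphs.

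**New results.** Let Z be a standard normal variable. If Q > 0 is bounded, nonconstant and independent of Z, then √(Q/𝔼Q)·Z has variance 1 and fourth moment 3𝔼Q²/(𝔼Q)² > 3. In particular, it is not Gaussian.

**Theorem 1.** *Fix d ≥ 3 and give K_{d,N} arbitrary rationally independent lengths. There is a bounded, positive, nonconstant random variable Q_d, independent of Z, such that as N → ∞*
$$\frac{\sigma-\beta/2}{\sqrt\beta}\Rightarrow\sqrt{Q_d}\,Z,\qquad \frac{\operatorname{Var}\sigma}{\beta}\to\mathbb E Q_d .$$
*Hence the nodal universality conjecture is false.*

**Theorem 2.** *There are simple planar cubic graphs Γ_N with β → ∞, and numbers 0 < v₋ < v₊, with the following properties.*

1. *For every probability law on [v₋, v₊], the lengths can be chosen so that (σ − β/2)/√β ⇒ √Q·Z, where Q has that law and is independent of Z.*
2. *If max ℓ_e / min ℓ_e stays bounded, no subsequence of (σ − β/2)/√(Var σ) converges to N(0,1).*

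**Theorem 3.** *There are δ > 0 and graphs with β → ∞ such that Var σ ≥ (1/4 + δ)β for every choice of rationally independent lengths.*

For graphs assembled from bounded pieces along bridges, we determine what replaces the Gaussian. A *tail* is an edge with an endpoint of degree one. To obtain a *block* of Γ, delete all bridges, take a component containing a cycle, and reattach its incident bridges as tails.

**Theorem 4.** *For each finite set 𝓑 of loopless graphs there is a constant K with the following property. If all blocks of Γ lie in 𝓑 and β ≥ K, there are numbers v_e ∈ [β/K, Kβ], independent of the lengths, such that Var σ = Σ_e ℓ_e v_e / L and*
$$\sup_x\Big|\mathbb P(\sigma-\beta/2\le x)-\sum_e\frac{\ell_e}{L}\,\mathbb P(\sqrt{v_e}\,Z\le x)\Big|\le \frac K{\sqrt\beta}.$$

We do not decide whether Var σ is of order β for all graphs, or whether complete graphs have a Gaussian limit.

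**Method.** Berkolaiko, Latushkin and Sukhtaiev [7] treat shrinking edges by eliminating their variables through symplectic reduction, with a non-resonance condition controlling the eliminated part. Our proofs involve a similar elimination, by Schur complements, with the high-energy limit taken first. The phases of the shrinking edges then become independent and uniform, and each eliminated subgraph leaves a random Lagrangian plane. We also record an integer, its contribution to the nodal count. This contribution has mean zero, but its variance depends on the boundary data it receives. That dependence produces the non-Gaussian limits.

## 2. Shrinking and reduction

From now on, Γ has no loops and at least two edges.

### 2.1. Shrinking all edges but one

For κ ∈ (ℝ/2πℤ)^E, a *wave* is a real solution of f″ + f = 0, with Kirchhoff conditions, on the graph with lengths κ_e modulo 2π. Let Σ be the set of κ that admit a nonzero wave. We use two known facts from [1, §3 and Appendix A], which builds on [5, 8, 9].

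**(F1)** Σ is the zero set of a nonzero polynomial of degree at most two in each e^{iκ_e}. Outside a set of zero surface measure, Σ is a smooth hypersurface, and the wave is unique up to a scalar and vanishes at no vertex. There the components n_e of the unit normal are proportional to the values of f² + f′² on the edges, so they are positive.

**(F2)** The nodal surplus of the wave is a well-defined function on this generic part of Σ. The law of σ is the law of this function under the probability measure
$$\mu_\ell=\frac{\pi}{L(2\pi)^E}\sum_e\ell_e n_e\,dS .$$

As in [2, §3.3], write
$$\mu_\ell=\sum_e\frac{\ell_e}{L}W_e,\qquad W_e=\frac{n_e\,dS}{2(2\pi)^{E-1}}. \tag{1}$$
Thus W_e is the limit of μ_ℓ as all edges except e shrink.

The measure n_e dS is the pullback of Lebesgue measure under the projection that forgets κ_e. Almost every fibre has at most two points, so W_e has mass at most one. Since μ_ℓ has mass one, so does every W_e. This gives the following description.

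**(W)** *Under W_e, the phases other than κ_e are independent and uniform. Almost surely exactly two values of κ_e give a point of Σ, and each is chosen with probability 1/2.*

By (F1), all the W_e have the same null sets. Consequently, an event that omits at least one phase, and is null for uniform phases, is null for every W_e. We discard such events without comment.

### 2.2. A signature formula

Let M(κ) be the symmetric matrix, indexed by the vertices, with quadratic form
$$\sum_{e=uv}\Big[(x_u^2+x_v^2)\cot\kappa_e-\frac{2x_ux_v}{\sin\kappa_e}\Big].$$
Its kernel consists of the vertex values of waves. Write n_± for the numbers of positive and negative eigenvalues, and sig = n₊ − n₋. For a generic wave put
$$\eta_e=\operatorname{sgn}(f_uf_v\sin\kappa_e),\qquad Y=\beta-2\sigma .$$
Then
$$Y=\sum_e\eta_e-\operatorname{sig}M. \tag{2}$$

To see this, split the form ∫(f′² − f²) over functions vanishing at all vertices and edgewise solutions of f″ + f = 0. The splitting is orthogonal for the form, so the number of eigenvalues below 1 is Σ⌊κ_e/π⌋ + n₋(M). The wave has ⌊κ_e/π⌋ + 1_{η_e=−1} zeros on e. Hence σ = #{e : η_e = −1} − n₋(M). Since ker M is one-dimensional, (2) follows.

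The map κ ↦ −κ preserves W_e and reverses the sign of Y. So Y is centred under each W_e. By (1),
$$\operatorname{Var}\sigma=\sum_e\frac{\ell_e}Lv_e,\qquad v_e:=\tfrac14\mathbb E_{W_e}Y^2. \tag{3}$$

### 2.3. Eliminating a subgraph

A *piece* is a connected subgraph H with a nonempty set T of *terminals*, which includes all vertices where H meets other edges. Let I be the set of its remaining vertices. Define M_H as above, using only the edges of H. Square brackets denote principal submatrices.

Call H *non-resonant* if M_H[I] is invertible. This holds for almost all phases. Indeed, the determinant is a rational trigonometric function, and M_H[I] is positive definite when all phases equal a small ε > 0.

For non-resonant H, every x ∈ ℝ^T extends uniquely to a solution f satisfying the Kirchhoff conditions on I. The terminal data of these solutions form the reduced Lagrangian plane {(x, Λ_H x)}. Here Λ_H is the Schur complement of M_H[I], and (Λ_H x)_v is minus the sum of the derivatives of f into H at v. Define
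$$X_H(x)=\sum_{e\in H}\eta_e-\operatorname{sig}M_H[I].$$
This is unchanged when x is multiplied by a nonzero scalar. In particular, it does not depend on x when there is only one terminal.

Suppose H is an edge-disjoint union of non-resonant pieces H_i, and that the union T′ of their terminal sets contains T. Additivity of inertia under Schur complements gives
$$X_H=\sum_iX_{H_i}-\operatorname{sig}\Big(\sum_i\Lambda_{H_i}\Big)[T'\setminus T]. \tag{4}$$
By (2), the same formula computes Y if we take H = Γ and T = ∅.

**Tails.** A tail of phase κ has Λ = −tan κ and X = 0. For uniform κ, this Λ is a standard Cauchy variable.

**Series rule.** Consider two pieces with terminal pairs {u,w} and {w,v}. Suppose their off-diagonal entries are −h′ and −h″, and their contributions are sgn(h′f_uf_w) and sgn(h″f_wf_v). Let γ be the total diagonal entry at w. Then f_w = (h′f_u + h″f_v)/γ. Using
$$\operatorname{sgn}(y+z)(\operatorname{sgn}y+\operatorname{sgn}z)-1=\operatorname{sgn}(yz),$$
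we find that eliminating w gives off-diagonal entry −h = −h′h″/γ and contribution
$$X=\operatorname{sgn}(hf_uf_v). \tag{5}$$
By induction, (5) holds for every *comb*, meaning a path with a tail at each interior vertex and with its two ends as terminals.

### 2.4. Bridges

For a block B and an edge e of Γ, let e_B = e if e belongs to B. Otherwise let e_B be the tail of B through which e is reached. The next result strengthens the conditional symmetry of local surpluses found in [1].

**Proposition 5.** *Under W_e, the variable Y is distributed as a sum of independent variables Y_B, one for each block. Each Y_B has the law of Y on the graph B under W_{e_B}.*

*Proof.* We induct on the number of bridges that are not tails. If there are none, Γ is a single block or a star, and the claim is trivial.

Otherwise let e′ = uv be such a bridge, with sides H₁ ∋ u and H₂ ∋ v, labelled so that e ∈ H₁ ∪ {e′}. Let Γ_i be H_i with e′ attached as a tail. Write Λ_{H₂} = −tan θ. Eliminating v gives
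$$f_v=\frac{f_u}{\sin\kappa_{e'}(\cot\kappa_{e'}-\tan\theta)},\qquad \Lambda_{H_2\cup e'}=-\tan(\kappa_{e'}+\theta).$$
The first identity shows that η_{e′} cancels the signature term in (4). So X_{H₂∪e′} = X_{H₂}, and
$$Y_\Gamma=X_{H_1}+X_{H_2},\qquad Y_{\Gamma_i}=X_{H_i}.$$

The second identity shows that κ ∈ Σ(Γ) exactly when (κ|_{H₁}, κ_{e′} + θ) ∈ Σ(Γ₁). By (W), the phases of H₂ are uniform, and conditionally on them this point of Σ(Γ₁) has law W_e. Thus X_{H₁} and X_{H₂} are independent. They have the laws of Y on Γ₁ under W_e and on Γ₂ under W_{e′}, respectively. Apply the induction hypothesis to Γ₁ and Γ₂. ∎

*Proof of Theorem 4.* The variables Y_B are centred and uniformly bounded, and their number is of order β. For all but at most one block, e_B is a tail.

When e_B is a tail, Y_B = X_H, where H = B ∖ e_B has uniform phases. If these phases are all close to a small ε, then M_H[I] is positive definite and f is nearly constant. On this open set X_H = β(B) > 0, so Var Y_B > 0.

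Since 𝓑 is finite, v_e is of order β. The Berry–Esseen theorem under each W_e, combined with (1) and (3), finishes the proof. ∎

## 3. Complete bipartite graphs: proof of Theorem 1

View K_{d,N} as N stars with d legs, glued at d *hubs*. Then β = (d−1)(N−1). The graph is edge-transitive, so Y has the same law under every W_e. By (1), we may work under one W_e. Take e to be the first leg of the N-th star. The other stars are then independent and identically distributed.

### Step 1. One star

For a star with uniform phases κ₁, …, κ_d, put b_j = 1/sin κ_j and γ = Σ cot κ_j. With hub values x, the centre value is b·x/γ. Therefore
$$\Lambda=\operatorname{diag}(\cot\kappa_j)-\frac{bb^{\mathsf T}}\gamma,\qquad 
X(x)=\operatorname{sgn}\gamma\,\Big[\operatorname{sgn}(b\cdot x)\sum_j\operatorname{sgn}(b_jx_j)-1\Big]. \tag{6}$$
Both change sign under κ ↦ −κ.

Let O be the set of vectors with no zero coordinate. For x ∈ O, the variable X(x) is centred. Expanding its square gives
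$$v(x):=\mathbb EX(x)^2=d+1-2\sum_j\mathbb P\Big(|b_jx_j|>\Big|\sum_{i\ne j}b_ix_i\Big|\Big).$$
The function v is continuous and bounded. It is positive because X² = (d−1)² with probability at least 2^{1−d}.

**The function v is not constant.** As x → (1,0,…,0), we have v(x) → d − 1.

Next let x → (1,1,1,0,…,0), and condition on |b₁|, |b₂|, |b₃|. The limiting sum of probabilities is 3/2 if these numbers are the sides of a triangle, and 1 otherwise. The triangle event has some probability p > 0. Hence v(x) → d − 1 − p.

### Step 2. The sum of the reduced planes

Put A_N = N⁻¹ Σ_{i<N} Λ_i. We claim that A_N ⇒ A, where the law of A is equivalent to Lebesgue measure on the symmetric matrices.

Write Λ = Σ_k cot(θ_k) P_k, with spectral projections P_k and with the θ_k distinct modulo π. Adding t to every phase rotates the boundary data on each leg by t. It therefore replaces Λ by
$$\Lambda_t=(\Lambda\cos t-\sin t)(\cos t+\Lambda\sin t)^{-1}=\sum_k\cot(\theta_k+t)P_k .$$
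For an independent uniform t, the matrix Λ_t has the same law as Λ.

Fix a symmetric matrix B and put B_k = tr(BP_k). Then
$$\operatorname{tr}(B\Lambda_t)=\sum_kB_k\cot(\theta_k+t). \tag{7}$$
Substitute θ_k + t = u/N near each pole, and use ∫_ℝ(1 − cos(B_k/u)) du = π|B_k|. This gives
$$N\,\mathbb E_t\big[1-\cos(\operatorname{tr}(B\Lambda_t)/N)\big]\to\sum_k|B_k| .$$
The left side is at most dΣ|B_k|. This follows from 1 − cos(Σy_k) ≤ dΣ(1 − cos y_k), since each cot(θ_k + t) is standard Cauchy. Dominated convergence and the symmetry of Λ now yield
$$\mathbb Ee^{i\operatorname{tr}(BA_N)}\to e^{-\Psi(B)},\qquad \Psi(B)=\mathbb E\sum_k|\operatorname{tr}(BP_k)|.$$

The seminorm Ψ is a norm. Indeed, if Ψ(B) = 0, then tr(BΛ) vanishes identically. Adding π to κ_j reverses b_j and preserves all cotangents, so B must be diagonal. Multiplying by γ and letting γ → 0 gives
$$\sum_jB_{jj}(1+c_j^2)=0\qquad\text{whenever }\sum_jc_j=0 .$$
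Take c = 0, and then take c_i = 1, c_j = −1 with all other entries zero. We obtain B_{ii} + B_{jj} = 0 for all i ≠ j. Since d ≥ 3, this forces B = 0.

Thus A_N ⇒ A, and the characteristic function of A decays exponentially. So A has a real-analytic density, which is positive almost everywhere. This proves the claim.

### Step 3. The hub values

In this step κ_j, b and γ refer to the N-th star. Let f₀ be its centre value and x the vector of hub values. The wave equations are
$$\big(NA_N+\operatorname{diag}(\cot\kappa_j)\big)x=f_0b,\qquad \gamma f_0=b\cdot x .$$
Where the matrix is invertible, they have a nonzero solution exactly when
$$\gamma=N^{-1}b^{\mathsf T}\big(A_N+N^{-1}\operatorname{diag}(\cot\kappa_j)\big)^{-1}b. \tag{8}$$

As a function of κ₁, γ has two simple zeros. With probability arbitrarily close to one for large N, the matrix A_N lies in a fixed compact set of invertible matrices, and κ₂, …, κ_d stay a fixed distance from πℤ. On this event the right side of (8) is continuous and uniformly O(1/N) near both zeros. So (8) has a solution within O(1/N) of each zero. By (W), these are the two possible values of κ₁.

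Let b_* be the vector b at one of the two zeros of γ, chosen by a fair coin. It is independent of the other stars, and its law does not depend on N. Up to an irrelevant sign, the normalized hub vector is
$$x_N=\frac{A_N^{-1}b_*}{|A_N^{-1}b_*|}+o_{\mathbb P}(1)\ \Rightarrow\ x_\infty:=\frac{A^{-1}b_*}{|A^{-1}b_*|}. \tag{9}$$

For b ≠ 0, the map A ↦ A⁻¹b is a submersion from the invertible symmetric matrices onto ℝ^d ∖ {0}. By Step 2, x_∞ is therefore absolutely continuous with full support on the sphere. In particular x_∞ ∈ O almost surely, and v(x_∞) is nonconstant by Step 1.

### Step 4. The limit

Put G_N(x) = N^{−1/2} Σ_{i<N} X_i(x). By (4),
$$Y=\sqrt N\,G_N(x_N)+O(d).$$
The vector x_N depends on the summands, so we need convergence of the whole process G_N.

On each orthant, (6) has the form g·sgn(b·x) − sgn γ, with g bounded and independent of x. Half-spaces form a Vapnik–Chervonenkis class. Hence the family {X(x) : x ∈ O} is uniformly bounded and has polynomial uniform covering numbers.

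For such families, the empirical process converges weakly in the supremum norm to a Gaussian process with L²-continuous paths. Moreover, the moments of its supremum are bounded uniformly in N [11, §2.6 and Theorems 2.5.2, 2.14.1]. Since x ↦ X(x) is continuous from O into L², we get G_N ⇒ G, where G is continuous on O and Var G(x) = v(x).

The limits G and A are independent. To prove this, let ξ be a finite linear combination of the variables X(x). It is bounded, so the Cauchy tails in (7) give
$$\Big|\mathbb E\big(e^{i\operatorname{tr}(B\Lambda)/N}-1\big)\big(e^{i\xi/\sqrt N}-1\big)\Big|=O(N^{-3/2}\log N)=o(1/N).$$
Hence the joint characteristic functions factor in the limit.

Combining this with (9), we obtain Y/√N ⇒ G(x_∞), with x_∞ independent of G. The moment bound on sup|G_N| gives convergence of second moments as well. Theorem 1 follows with
$$Q_d=\frac{v(x_\infty)}{4(d-1)}.\qquad∎$$

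## 4. Planar cubic graphs: proof of Theorem 2

We first construct a block whose variance depends on the tail through which it is reached.

Let Θ_n consist of two vertices a, b joined by three combs, with 0, 1 and n interior vertices. Number the interior vertices of the third comb c₁, …, c_n, starting from a. Let t_j be the tail at c_j.

**Lemma 6.** *If n = 2m + 1 is large enough, then v_{t₁} ≠ v_{t_{m+1}} on Θ_n.*

*Proof.* Work under W_{t_j} and write c = c_j. The graph without t_j consists of four combs with uniform phases. Denote their off-diagonal entries by −h₁ and −h₂ (between a and b), −p (between a and c), and −q (between b and c).

Let α and α′ be the total diagonal entries at a and b. Put h = h₁ + h₂ and Δ = αα′ − h². With f_c = 1,
$$f_a=\frac{\alpha'p+hq}{\Delta},\qquad f_b=\frac{hp+\alpha q}{\Delta}. \tag{10}$$

*An exact formula for the variance.* By (4) and (5),
$$Y=\operatorname{sgn}(pf_a)+\operatorname{sgn}(qf_b)+(\operatorname{sgn}h_1+\operatorname{sgn}h_2)\operatorname{sgn}(f_af_b)-\operatorname{sig}\begin{pmatrix}\alpha&-h\\-h&\alpha'\end{pmatrix}.$$
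Substitute sgn h₁ + sgn h₂ = sgn h + sgn(h₁h₂h), and apply the series rule twice along c, a, b, c. The result is
$$Y=\operatorname{sgn}(pqh\Delta)+\operatorname{sgn}(h_1h_2hf_af_b).$$
Put y = α′p/q and z = αq/p. Then
$$Y^2=2+2\operatorname{sgn}(h_1h_2)J(h),\qquad J(h)=\operatorname{sgn}\big[(h+y)(h+z)(yz-h^2)\big].$$
Considering ρ > 0 below, between and above |y| and |z|, we find
$$J(\rho)+J(-\rho)=\operatorname{sgn}(|y|-\rho)+\operatorname{sgn}(|z|-\rho).$$

Adding π to a phase on the path of a comb reverses its off-diagonal entry and preserves its diagonal entries. We may therefore average over the signs of h₁ and h₂ with y and z fixed. With r = ||h₁| − |h₂|| and R = |h₁| + |h₂|, this gives
$$\mathbb EY^2=2-\delta_j,\qquad \delta_j=\mathbb P(r<|y|<R)+\mathbb P(r<|z|<R). \tag{11}$$
(Triangle inequalities of this kind also govern the magnetic critical points studied in [3].)

*A random walk.* Let λ be the contribution of the first two combs to α′. On the comb from b to c, the solution with initial value 1 and initial derivative λ takes the value α′/q at c. On the comb from a to c, the solution with initial data (0,1) takes the value 1/p at c. Their ratio is y.

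Along a comb, each edge rotates (f, f′) by an independent uniform angle. Each tail acts by the shear (f, f′) ↦ (f, f′ + ζf), with ζ standard Cauchy. So the logarithm of the norm of (f, f′) is a random walk whose independent increments have the law of
$$\log\big|(\cos\vartheta,\ \sin\vartheta+\zeta\cos\vartheta)\big|,$$
with ϑ uniform. An increment is bounded in absolute value by log(1 + |ζ|), so it has finite variance. Integrating over ϑ shows that its mean is ½𝔼log(1 + ζ²/4) > 0.

It follows that
$$\log|y|=\tfrac12\log(1+\lambda^2)+\log\Big|\frac{\cos\vartheta}{\cos\vartheta'}\Big|+S_{n-j}-S'_{j-1}. \tag{12}$$
Here S and S′ are copies of the walk, ϑ and ϑ′ are uniform, and S, S′, ϑ, ϑ′, (λ, r, R) are mutually independent. There is a corresponding formula for z, with a and b exchanged.

The variables log r, log R and log(1 + λ²) have laws independent of n. They are square-integrable, because the logarithm of the modulus of a nonzero trigonometric polynomial is square-integrable.

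*The end tail.* For j = 1, each event in (11) requires a walk of n − 1 steps with positive drift to be at most a variable of bounded L² norm. Chebyshev's inequality gives δ₁ = O(1/n).

*The middle tail.* Take j = m + 1. By Chebyshev's inequality, half the mass of S_m lies in O(√m) unit intervals. By Cauchy–Schwarz, P(|S_m − S′_m| ≤ 1) is at least a constant times m^{−1/2}.

The variable log|cos ϑ / cos ϑ′| has a positive density on ℝ, and r < R almost surely. So the probability of r < |y| < R, given S_m − S′_m = s, is a positive continuous function of s that does not depend on m. Hence δ_{m+1} is at least a constant times n^{−1/2}, and it exceeds δ₁ for large n. ∎

*Proof of Theorem 2.* Fix n as in the lemma, and put u = v_{t₁} and u′ = v_{t_{m+1}}. Take N copies of Θ_n. For each i < N, replace the tail t_{m+1} of copy i and the tail t₁ of copy i + 1 by one bridge.

A *cap* is K₄ with one edge subdivided. Identify the free end of each remaining tail with the degree-two vertex of a new cap. The resulting graph Γ_N is simple, planar and cubic, with β = (3n − 1)N + 6.

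Let cell j consist of copy j, its caps and the bridge to the next copy. Let u₀ be the value of v_e for the tail e of a cap block. For an edge e in cell j, Proposition 5 gives
$$v_e=(j-1)u'+(N-j)u+(n-1)Nu_0+O(1).$$
The numbers u, u′, u₀ are positive by the proof of Theorem 4, and u ≠ u′. So v_e/β = g(j/N) + O(1/N), where g is a positive nonconstant affine function on [0,1]. Set [v₋, v₊] = g([0,1]).

Let U_N equal j/N with probability proportional to the total length of cell j. If U_N ⇒ U, Theorem 4 gives
$$\frac{\sigma-\beta/2}{\sqrt\beta}\Rightarrow\sqrt{g(U)}\,Z,\qquad \frac{\operatorname{Var}\sigma}\beta\to\mathbb Eg(U).$$
Rationally independent length vectors are dense, so every law of U on [0,1] can be obtained. This proves part 1.

If the length ratios are bounded, every subsequential limit U has a bounded density. Then g(U) is nonconstant, which proves part 2. ∎

## 5. Variance above β/4: proof of Theorem 3

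### 5.1. Bundles of parallel edges

For n parallel edges with uniform phases, the variables t_e = tan(κ_e/2) are independent and standard Cauchy. Put
$$T=\sum t_e,\qquad T'=\sum t_e^{-1},\qquad S=\sum\operatorname{sgn}t_e .$$
The bundle has diagonal entries (T′ − T)/2, off-diagonal entry −(T + T′)/2, and contribution X = sgn(f_uf_v)S.

Let τ and τ′ be independent standard Cauchy variables, and put w(x) = 2x/(1 + x²). Integration by parts gives
$$\mathbb E[w(\tau)e^{ix\tau}]=ixe^{-|x|}. \tag{13}$$

**Lemma 7.** *As n → ∞, the law of (T,T′)/n converges in total variation to that of (τ,τ′). Also, in total variation,*
$$\frac{\pi}{2\log n}\,\mathbb E\big[S;\ (T,T')/n\in\cdot\,\big]\ \to\ \mathbb E\big[w(\tau)+w(\tau');\ (\tau,\tau')\in\cdot\,\big].$$

*Proof.* Suppose a signed measure on ℝ² has Fourier transform u(x,y). By Plancherel and Cauchy–Schwarz, its total variation is at most a constant times
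$$\|u\|_2+\|u_x\|_2+\|u_y\|_2+\|u_{xy}\|_2. \tag{14}$$
For ξ = (x,y) and t standard Cauchy, put
$$\varphi(\xi)=\mathbb Ee^{i(xt+y/t)},\qquad\psi(\xi)=\mathbb E\big[\operatorname{sgn}(t)e^{i(xt+y/t)}\big].$$
By (13), it suffices to prove, in the norm (14), that
$$\varphi(\xi/n)^n\to e^{-|x|-|y|},\qquad \frac{\pi n}{2\log n}\psi(\xi/n)\varphi(\xi/n)^{n-1}\to i(x+y)e^{-|x|-|y|}. \tag{15}$$

Since (it)(i/t) = −1, we have
$$\varphi(x,y)=e^{-|x|}+e^{-|y|}-1-\int_0^x\!\!\int_0^y\varphi,\qquad \psi(x,y)=\psi(x,0)+\psi(0,y)-\int_0^x\!\!\int_0^y\psi .$$
Both functions are symmetric in x and y. For x ≠ 0, splitting the integral at t = max(1, 1/|x|) gives
$$\psi_x(x,0)=\frac{2i}\pi\int_0^\infty\frac{t\cos xt}{1+t^2}\,dt=\frac{2i}\pi\log^+\frac1{|x|}+O(1).$$
Consequently φ_{xy} = −φ, ψ_{xy} = −ψ, and
$$\varphi_x=-\operatorname{sgn}(x)e^{-|x|}+O(|y|),\qquad \psi_x=\frac{2i}\pi\log^+\frac1{|x|}+O(1+|y|).$$
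These formulas give almost everywhere convergence in (15), together with the three derivatives in (14). They also bound all these functions by
$$(\text{a fixed polynomial in }|\xi|)\cdot\Big(1+\log^+\frac1{|x|}+\log^+\frac1{|y|}\Big)\,|\varphi(\xi/n)|^{n-3}.$$

It remains to control the last factor. Near zero, φ = 1 − |x| − |y| + O(|ξ|²). For ξ ≠ 0 we have |φ| < 1, since xt + y/t has no atoms.

At infinity, assume |y| ≥ |x| by symmetry. Van der Corput's second-derivative estimate on 0 < |t| ≤ R gives φ = O(R^{3/2}|y|^{−1/2} + R^{−1}). Choosing R = |y|^{1/5} gives φ = O(|ξ|^{−1/5}).

Together these bounds give |φ(ξ)| ≤ (1 + |ξ|)^{−c} for some c > 0. So for each m and all large n,
$$|\varphi(\xi/n)|^{n-3}\le(1+|\xi|/n)^{-c(n-3)}\le K_m(1+|\xi|)^{-m}.$$
Dominated convergence proves (15). ∎

### 5.2. The block

Fix positive integers J and D. Take three vertices a, b, c, and add:

- bundles 1, 2, 3, with n edges ca, n edges cb and Jn edges ab;
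- DJn tails at each of a and b;
- one tail e at c.

The Betti number is β₀ = (J + 2)n − 2. We show that 𝔼Y² > β₀ under W_e when D, then J, then n are chosen large.

Let −p, −q, −h be the off-diagonal entries of the three bundles. Let α and α′ be the total diagonal entries at a and b. Formula (10) holds, and with s_a = sgn f_a and s_b = sgn f_b,
$$Y=s_aS_1+s_bS_2+s_as_bS_3-\operatorname{sig}\begin{pmatrix}\alpha&-h\\-h&\alpha'\end{pmatrix}.$$
The tails contribute DJnζ to α and DJnζ′ to α′, where ζ and ζ′ are independent standard Cauchy variables. The two signs and the signature are bounded, scale-invariant functions of these terms and of the bundle sums (T_i, T_i′).

Expand Y² and apply Lemma 7 to the independent bundles. The terms involving the signature are O(log n), so
$$\mathbb EY^2=(J+2)n+\frac8{\pi^2}\big(I_{J,D}+o(1)\big)\log^2n, \tag{16}$$
where
$$I_{J,D}=\mathbb E\big[\omega_1\omega_2s_as_b+\omega_1\omega_3s_b+\omega_2\omega_3s_a\big],\qquad \omega_i=w(\tau_i)+w(\tau_i').$$
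In this expectation the signs are computed from the bundle sums (τ₁,τ₁′), (τ₂,τ₂′), J(τ₃,τ₃′) and the tail terms DJζ, DJζ′. All eight Cauchy variables are independent.

Now let J → ∞. Dividing α, α′ and h by DJ does not change the signs, and the diagonal contributions of bundles 1 and 2 disappear in the limit. These bundles then affect the signs only through the standard Cauchy variables p = (τ₁ + τ₁′)/2 and q = (τ₂ + τ₂′)/2. By (13), 𝔼[ω₁ | p] = w(p) and 𝔼[ω₂ | q] = w(q).

Bounded convergence therefore gives
$$I_{J,D}\to I_D=\mathbb EF(\tau/D,\tau'/D)+\mathbb E\big[(w(\tau)+w(\tau'))\,G(\tau/D,\tau'/D)\big], \tag{17}$$
where
$$F(x,y)=\mathbb E[w(p)w(q)s_as_b],\qquad G(x,y)=\mathbb E[w(p)s_b+w(q)s_a].$$
In F and G, the signs are computed from (10) with
$$h=\frac{x+y}2,\qquad g=\frac{y-x}2,\qquad \alpha=g+\zeta,\qquad\alpha'=g+\zeta' .$$
Both functions are bounded, and they are continuous by dominated convergence.

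### 5.3. Positivity of I_D

Put u = |hp/q| and u′ = |hq/p|.

**The first term of (17) is at least a constant times 1/D.** By (10),
$$w(p)w(q)s_as_b=|w(p)w(q)|\operatorname{sgn}(\alpha+hp/q)\operatorname{sgn}(\alpha'+hq/p).$$
Averaging over the sign of pq turns the product of the two signs into
$$\mathbf 1_{|\alpha|<u}\mathbf 1_{|\alpha'|<u'}+\big(\operatorname{sgn}\alpha\,\mathbf 1_{|\alpha|>u}\big)\big(\operatorname{sgn}\alpha'\,\mathbf 1_{|\alpha'|>u'}\big).$$
Given |p| and |q|, the last two factors are independent. The mean of each is zero or has the sign of g, because the Cauchy density is symmetric and unimodal. Hence F ≥ 0, and F > 0 whenever h ≠ 0.

For D ≥ 2, the event {|τ| ≤ 1, D ≤ τ′ ≤ 2D} has probability of order 1/D. On it, (τ/D, τ′/D) lies in [−½, ½] × [1, 2], where F has a positive minimum. This proves the lower bound.

**The second term of (17) is o(1/D).** Averaging over the sign of q gives
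$$\mathbb E[w(p)s_b]=\operatorname{sgn}(h)\,\mathbb E\big[|w(p)|\,\mathbf 1_{|\alpha|<u}\operatorname{sgn}\Delta\big].$$
We have |w| ≤ 1 and P(|α| < u | p, q) ≤ min(1,u) ≤ u^{2/3}. Also,
$$|\mathbb E_{\zeta'}\operatorname{sgn}\Delta|=\tfrac2\pi\big|\arctan(g-h^2/\alpha)\big|\le|g|^{2/3}+|h^2/\alpha|^{2/3}.$$
Both 𝔼|p/q|^{2/3} and sup_g 𝔼|g + ζ|^{−2/3} are finite. The term 𝔼[w(q)s_a] is handled in the same way. Hence, for some constant K,
$$|G(x,y)|\le K\min\big(1,\ |x|^{4/3}+|y|^{4/3}\big). \tag{18}$$

For fixed τ, define
$$H_D(\tau)=D\,\mathbb E_{\tau'}G(\tau/D,\tau'/D)=\frac1\pi\int_{\mathbb R}\frac{G(\tau/D,y)}{y^2+D^{-2}}\,dy .$$
By (18), the region |y| < ε contributes O(ε^{1/3} + D^{−1/3}|τ|^{4/3}). Dominated convergence applies on its complement. So
$$H_D(\tau)\to\frac1\pi\int_{\mathbb R}\frac{G(0,y)}{y^2}\,dy,$$
and this limit does not depend on τ.

Estimate (18) also gives H_D(τ) = O(1 + |τ|), uniformly in D. Thus w(τ)H_D(τ) is uniformly bounded. Since 𝔼w(τ) = 0, we conclude that 𝔼[w(τ)H_D(τ)] → 0. The same argument applies with τ and τ′ exchanged, so the second term of (17) is o(1/D).

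### 5.4. Conclusion

Choose D with I_D > 0, and then J with I_{J,D} > 0. By (16), for large n the block satisfies v := v_e > β₀/4.

Take N ≥ 3 copies of this block and identify the free ends of their tails e. The resulting graph has β = Nβ₀. Each of its edges is reached from at least N − 1 blocks through their tail e. By Proposition 5 and (3), for every choice of rationally independent lengths,
$$\operatorname{Var}\sigma\ge(N-1)v .$$
For any 0 < δ < v/β₀ − 1/4, this is at least (1/4 + δ)β once N is large. Theorem 3 follows. ∎
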